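\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\act}{\curvearrowright}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\cen}{\mathrm{cen}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Hyperfiniteness of acylindrical boundary actions: quasi-trees, CAT(0) complexes, and hierarchically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a countable group act acylindrically on a hyperbolic space $X$. We prove that the action on the Gromov boundary is hyperfinite if $X$ is a quasi-tree, if $X$ is a CAT(0) complex with finitely many shapes of cells, or if the group is hierarchically hyperbolic and $X$ is its top level hyperbolic space. In particular, this applies to the largest acylindrical action of every hierarchically hyperbolic group. The last two cases follow from a general criterion, which is an equivariant form of finite dimensionality. For arbitrary $X$, we prove hyperfiniteness on the recurrent boundary points.
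\end{abstract}

\section{Introduction}

A countable Borel equivalence relation is hyperfinite if it is an increasing union of Borel equivalence relations with finite classes. Deciding which group actions have hyperfinite orbit equivalence relations is a basic problem of descriptive set theory. It is open even for amenable groups \cite{Wei}; see \cite{GJ,CJMST,GMRS} for progress in that case.

For non-amenable groups, positive results come mostly from boundaries at infinity. Hyperfiniteness of the action on the Gromov boundary was proved for free groups by Dougherty, Jackson and Kechris \cite{DJK}, for cubulated hyperbolic groups by Huang, Sabok and Shinko \cite{HSS}, and for all hyperbolic groups by Marquis and Sabok \cite{MS}. Naryshkin and Vaccaro \cite{NV} later shortened and strengthened the last result. For spaces that are not locally compact, there are theorems on arc and curve graphs \cite{PS}, relatively hyperbolic groups \cite{Kar}, acylindrical actions on simplicial trees \cite{KOSS}, and a class of graphical small cancellation groups \cite{KOO}. See also \cite{Oya25} for Roller boundaries and \cite{KM} for tree decompositions. Oyakawa \cite{Oya} proved that every countable acylindrically hyperbolic group has \emph{some} non-elementary acylindrical action with hyperfinite boundary action.

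This leaves the question, recorded for Cayley graphs in \cite{KOO}, of whether \emph{every} acylindrical action has this property. We answer it for three of the main families of such actions. Throughout, hyperbolic spaces are geodesic and have a countable coarsely dense subset, so that their boundaries are Polish.

\begin{thm}\label{thm:main}
Let a countable group $G$ act acylindrically on a hyperbolic space $X$. The action $G\act\partial X$ is hyperfinite in each of the following cases.
\begin{itemize}
\item[(a)] $X$ is quasi-isometric to a tree.
\item[(b)] $X$ is a CAT(0) piecewise Euclidean or piecewise hyperbolic complex with finitely many isometry types of cells, and the action is cellular.
\item[(c)] $G$ is a hierarchically hyperbolic group and $X$ is its top level hyperbolic space.
\end{itemize}
\end{thm}

In (a) and (b), the space need not be locally compact and the action need not be cobounded. Acylindricity cannot be dropped, even for trees \cite{KOSS}. Case (a) includes $\mathbb R$-trees and contact graphs of CAT(0) cube complexes \cite{Hag}. Every acylindrically hyperbolic group has a non-elementary acylindrical action on a Cayley graph that is a quasi-tree \cite{Bal}, so (a) also implies the main theorem of \cite{Oya}. Case (b) includes all hyperbolic CAT(0) cube complexes.

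In (c), acylindricity is automatic \cite{BHS1}, and the structure can be chosen so that $G\act X$ is the largest acylindrical action of $G$ \cite{ABD}. Thus (c) extends the theorems on hyperbolic groups and curve graphs to a canonical action of every hierarchically hyperbolic group. New examples include Artin groups of extra-large type \cite{HMS}.

The difficulty is that infinitely many rays to one boundary point may travel side by side without ever meeting. We deal with it by covering the space of long segments. Give $X^2$ the maximum metric and put $P_L=\{(x,y)\in X^2\mid d(x,y)=L\}$. For a family $\U$ of subsets of $X^2$ and $\sigma\in X^2$, let $\U_r(\sigma)$ be the set of members of $\U$ that contain a pair at distance at most $r$ from $\sigma$. The \emph{$r$-multiplicity} of $\U$ is $\sup_\sigma|\U_r(\sigma)|$.

\begin{defn}\label{def:tight}
An isometric action $G\act X$ is \emph{tight} if for every $r>0$ there is $L>0$ such that $P_L$ has a $G$-invariant cover by sets of uniformly bounded diameter with finite $r$-multiplicity.
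\end{defn}

The name and the idea come from Bowditch's finiteness theorem for tight geodesics \cite{Bow} and its use in bounding asymptotic dimension \cite{BF,BHS3}. Cases (b) and (c) follow from the first part of the next theorem. In its second part, a boundary point is recurrent if a ray to it follows translates of one long segment infinitely often (Definition \ref{def:rec}).

\begin{thm}\label{thm:criterion}
Let a countable group $G$ act acylindrically on a hyperbolic space $X$.
\begin{itemize}
\item[(a)] If the action is tight, then $G\act\partial X$ is hyperfinite.
\item[(b)] In general, $G\act\partial X$ is hyperfinite on an invariant Borel set containing all recurrent points.
\end{itemize}
\end{thm}

As in \cite{PS,NV,Oya}, the proof finds a tail equivalence relation of finite index in the orbit relation. Here the sequences consist of members of a cover, so no geodesic rays have to be chosen. We do not settle the question for arbitrary acylindrical actions. By Theorem \ref{thm:criterion}, a counterexample would have to be a non-tight action, and hyperfiniteness would have to fail on its non-recurrent points.

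\begin{cor}\label{cor:main}
In each case of Theorem \ref{thm:main}, and for every tight acylindrical action of a countable group, $G\act\partial X$ is topologically amenable.
\end{cor}

Section \ref{sec:prelim} collects background material. Theorem \ref{thm:criterion} is proved in Section \ref{sec:covers}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Corollary \ref{cor:main} in Section \ref{sec:amenable}.

\section{Preliminary}\label{sec:prelim}

\subsection{Descriptive set theory}

We write CBER for countable Borel equivalence relation. A Borel equivalence relation is \emph{smooth} if it is the relation $f(y)=f(y')$ for a Borel map $f$ to a standard Borel space. For a Borel map $F\colon Y\to Y$, the \emph{tail equivalence relation} $E_t(F)$ relates $y$ and $y'$ when $F^k(y)=F^j(y')$ for some $k,j\ge0$.

\begin{prop}[{\cite[Theorem 5.1, Proposition 5.2, Corollary 8.2]{DJK}, \cite[Proposition 1.3]{JKL}}]\label{prop:dst}
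A CBER $E$ on a standard Borel space $Y$ is hyperfinite in each of the following cases.
\begin{itemize}
\item[(a)] $E$ is an increasing union of smooth equivalence relations.
\item[(b)] $E$ is Borel reducible to a hyperfinite CBER.
\item[(c)] $Y$ is covered by countably many invariant Borel sets on which $E$ is hyperfinite.
\item[(d)] $E=E_t(F)$ for a countable-to-one Borel map $F$.
\item[(e)] $E$ contains a hyperfinite CBER $E'$, and every $E$-class is a finite union of $E'$-classes.
\end{itemize}
\end{prop}

\begin{lem}\label{lem:selector}
Let a countable group $G$ act on a countable set $\Pi$ with finite stabilizers, and by Borel maps on a standard Borel space $Z$. There is a Borel map $q\colon\Pi\times Z\to\Pi\times Z$ that is constant on $G$-orbits and satisfies $q(\omega)\in G\omega$ for all $\omega$.
\end{lem}

\begin{proof}
Fix representatives for the orbits in $\Pi$ and a Borel linear order on $Z$. Each orbit in $\Pi\times Z$ has finitely many points whose first coordinate is a representative. Choose the one with least second coordinate.
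\end{proof}

\subsection{The Gromov boundary of a hyperbolic space}\label{subsec:hyp}

Let a countable group $G$ act isometrically on a hyperbolic space $X$. We write $(x,y)_p$ for the Gromov product and $B(x,r)$ for closed balls. Fix an integer $\delta\ge1$ with the following properties.
\begin{itemize}
\item Points of geodesics $[p,x]$ and $[p,y]$ at the same distance $s\le(x,y)_p$ from $p$ are within $\delta$ of each other.
\item $(x,z)_p\ge\min\{(x,y)_p,(y,z)_p\}-\delta$ for all $p,x,y,z\in X$.
\item There is a countable $G$-invariant $\delta$-dense subset $X_0\subset X$, which we fix.
\end{itemize}
Geodesic quadrilaterals are then $2\delta$-slim. Put $\kappa=30\delta$. Since $X$ is quasi-isometric to a countable graph, $\partial X$ is Polish \cite[Lemma 4.1]{Oya}. The orbit equivalence relation on $\partial X$ is a CBER, denoted by $E_G$.

The action is \emph{acylindrical} if for every $\varepsilon>0$ there are positive integers $R(\varepsilon)$ and $M(\varepsilon)$ such that, whenever $d(x,y)\ge R(\varepsilon)$, at most $M(\varepsilon)$ elements of $G$ move both $x$ and $y$ by at most $\varepsilon$.

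A \emph{ray} from $p\in X$ to $\xi\in\partial X$ is a map $\gamma\colon[0,\infty)\to X$ with $\gamma(0)=p$, $\gamma(t)\to\xi$, and $\bigl|d(\gamma(s),\gamma(t))-|s-t|\bigr|\le\delta$ for all $s,t$. Rays exist for all $p$ and $\xi$ \cite[Lemma 5.3]{Oya}. As a Borel substitute for $\gamma(t)$ we use
\[
Z_t(p,\xi)=\Bigl\{x\in X_0\;\Big|\;|d(p,x)-t|\le2\delta,\ \ \liminf_{z\to\xi}\,(x,z)_p\ge t-4\delta\Bigr\},
\]
where $z$ ranges over $X$. These sets are equivariant. The lower limit is lower semicontinuous in $\xi$, so $x\in Z_t(p,\xi)$ is a Borel condition on $\xi$.

\begin{lem}\label{lem:rays}
Let $\gamma$ be a ray from $p$ to $\xi$. Given a geodesic $[p,z]$, let $z_t$ be its point at distance $t$ from $p$.
\begin{itemize}
\item[(a)] Given $t_0$, every $z\in X$ close enough to $\xi$ satisfies $d(\gamma(t),z_t)\le13\delta$ for all $t\le t_0$. Given $x\in Z_t(p,\xi)$, every $z$ close enough to $\xi$ satisfies $d(x,z_t)\le13\delta$.
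\item[(b)] $Z_t(p,\xi)$ is a nonempty subset of $B(\gamma(t),\kappa)$.
\item[(c)] Let $\gamma'$ be a ray from $p'$ to $\xi$, where $d(p,p')\le D$. There is an integer $\beta$ with $|\beta|\le D+\kappa$ such that $d(\gamma'(t),\gamma(t+\beta))\le\kappa$ for all $t\ge D+\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
For $n\ge t$ we have $(\gamma(t),\gamma(n))_p\ge t-\frac32\delta$. Hence $(\gamma(t),z)_p\ge t-\frac52\delta$ for all $t\le t_0$ when $z$ is close to $\xi$. In particular, a point of $X_0$ within $\delta$ of $\gamma(t)$ lies in $Z_t(p,\xi)$. Now suppose that $|d(p,x)-t|\le2\delta$ and $(x,z)_p\ge t-5\delta$. Comparing $[p,x]$ and $[p,z]$ at distance $\max\{0,t-5\delta\}$ from $p$ gives $d(x,z_t)\le7\delta+\delta+5\delta$. This proves (a) and (b).

For (c), let $z\to\xi$ along a sequence on which the integer part $\beta$ of $d(p,z)-d(p',z)$ is constant. Then $|\beta|\le D+1$. Since $(p,p')_z\ge d(p',z)-D$, the point of $[p',z]$ at distance $t\ge D+\kappa$ from $p'$ is within $\delta+1$ of $z_{t+\beta}$. Apply (a) to both rays.
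\end{proof}

\subsection{Hierarchically hyperbolic groups}\label{subsec:hhg}

We refer to \cite{BHS2} for the definition and list only what we use. A hierarchically hyperbolic group $G$ is finitely generated and comes with a partially ordered set $(\fS,\sqsubseteq)$ of \emph{domains}, which has a largest element $S$. Each $V\in\fS$ has a hyperbolic space $\cC V$ and a projection $\pi_V$ from $G$ to nonempty subsets of $\cC V$. Each $V\ne S$ determines a nonempty subset $\rho^V_S$ of the \emph{top level space} $\cC S$. Put $d_V(x,y)=\operatorname{diam}(\pi_V(x)\cup\pi_V(y))$; this satisfies the triangle inequality.

As usual, we take $\pi_S$ to be coarsely surjective and the structure to be exactly equivariant (see \cite[Section 2.1]{DHS}). Thus $G$ acts on $(\fS,\sqsubseteq)$ and isometrically on $\cC S$, with
\[
\pi_S(gx)=g\pi_S(x),\qquad \rho^{gV}_S=g\rho^V_S,\qquad d_{gV}(gx,gy)=d_V(x,y).
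\]
The action on $\cC S$ is acylindrical \cite[Theorem 14.3, Corollary 14.4]{BHS1}. Fix $o\in\pi_S(1)$. There is $c\ge1$ such that $Go$ is $c$-dense in $\cC S$, the sets $\pi_V(x)$ and $\rho^V_S$ have diameter at most $c$, and the following hold.
\begin{itemize}
\item[(H1)] Every chain in $\fS$ is finite.
\item[(H2)] If $V\sqsubseteq V'\ne S$, then $d(\rho^V_S,\rho^{V'}_S)\le c$.
\item[(H3)] If $V\ne S$ and $d_V(x,y)>c$, then every geodesic $[xo,yo]$ passes within $c$ of $\rho^V_S$.
\item[(H4)] For every $k$ there is $\theta(k)$ such that, if $d_V(x,y)\le k$ for all $V\in\fS$, then $x$ and $y$ are within $\theta(k)$ in the word metric.
\item[(H5)] For every $k$ there is $n(k)$ with this property. If $V_1,\dots,V_{n(k)}$ are distinct domains with $d_{V_i}(x,y)\ge c$, then there are $i$ and $V'\sqsupsetneq V_i$ with $d_{V'}(x,y)\ge k$.
\item[(H6)] For every point $m$ of a geodesic $[xo,yo]$, there is $z\in G$ such that $d(zo,m)\le2c$ and $d_V(x,z)\le d_V(x,y)+c$ for all $V\in\fS$.
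\end{itemize}
Properties (H1)--(H4) come from the complexity, consistency, bounded geodesic image and uniqueness axioms. Property (H5) is the passing-up lemma \cite[Lemma 2.5]{BHS2}. For (H6), take $z$ on a hierarchy path from $x$ to $y$ \cite[Theorem 4.4]{BHS2} and apply the Morse lemma in each $\cC V$.

\section{Covers of the space of segments}\label{sec:covers}

In this section, $G\act X$ is acylindrical and the notation is that of Section \ref{subsec:hyp}. Fix $\ell>0$. For a ray $\gamma$, and for $p\in X$ and $\xi\in\partial X$, write
\[
\gamma[t]=(\gamma(t),\gamma(t+\ell)),\qquad Z[t](p,\xi)=Z_t(p,\xi)\times Z_{t+\ell}(p,\xi).
\]
Both parts of Theorem \ref{thm:criterion} follow from the next proposition, in which $\U$ need not cover anything.

\begin{prop}\label{prop:engine}
Let $\U$ be a $G$-invariant family of nonempty subsets of $X^2$, with uniformly bounded diameter and finite $11\kappa$-multiplicity. Then $E_G$ is hyperfinite on an invariant Borel set that contains the endpoint of every ray $\gamma$ such that $\U_{2\kappa}(\gamma[t])\neq\emptyset$ for infinitely many $t\in\NN$.
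\end{prop}

Fix such a nonempty $\U$. Let integers $b$ and $N$ bound the diameters and the $11\kappa$-multiplicity. The family is countable, since each member belongs to the finite set $\U_\delta(\sigma)$ for some $\sigma\in X_0^2$.

Let $A$ be the set of $\xi\in\partial X$ for which there is $p\in X_0$ such that, for infinitely many $t\in\NN$, some $\sigma\in Z[t](p,\xi)$ has $\U_{4\kappa}(\sigma)\ne\emptyset$. This set is invariant and Borel. By Lemma \ref{lem:rays} (b) and (c), it contains the endpoints mentioned in the proposition. The same lemma shows that each $\xi\in A$ is the endpoint of a ray $\gamma$ such that
\begin{equation}\label{eq:good}
\U_{5\kappa}(\gamma[u])\ne\emptyset\quad\text{for infinitely many }u\in\NN,
\end{equation}
and that every ray to $\xi$ satisfies \eqref{eq:good} with $6\kappa$ in place of $5\kappa$. Define the integers
\[
D=b+11\kappa,\qquad\Delta=D+\kappa,\qquad T=\Delta+R(b)+9\kappa,\qquad W=T+2\Delta .
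\]

\begin{defn}
A \emph{base point} of $U\in\U$ is a point of $X_0$ within $\delta$ of the first entry of a pair in $U$. For $\xi\in A$ and an integer $t\ge T$, let $\Succ_t(U,\xi)$ be the union of the sets $\U_{8\kappa}(\sigma)$, over all base points $p$ of $U$ and all $\sigma\in Z[t](p,\xi)$. Let $\Succ(U,\xi)$ be the first nonempty set in this sequence. A \emph{$\xi$-trail} is a sequence $(U_k)_{k\ge0}$ with $U_{k+1}\in\Succ(U_k,\xi)$ for all $k$.
\end{defn}

The base points of $U$ form a nonempty set of diameter at most $D$. If $U\in\U_{10\kappa}(\gamma[s])$, they all lie in $B(\gamma(s),D)$. The next lemma shows that $\Succ(U,\xi)$ is defined, that trails do not drift away from a ray, and that they do not jump far past a place where $\U$ is close to that ray.

\begin{lem}\label{lem:step}
Let $\gamma$ be a ray to $\xi\in A$, let $s\ge0$ be an integer, and suppose that all base points of $U$ lie in $B(\gamma(s),D)$. Let $u$ be the least integer such that $u\ge s+T+\Delta$ and $\U_{6\kappa}(\gamma[u])\ne\emptyset$. Then $\Succ(U,\xi)$ is defined and has at most $(2\Delta+1)N$ elements. Each of them lies in $\U_{10\kappa}(\gamma[s'])$ for an integer $s'$ with $s<s'\le u+2\Delta$.
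\end{lem}

\begin{proof}
For a base point $p$ of $U$, apply Lemma \ref{lem:rays} to a ray from $p$ to $\xi$ and the ray $\gamma(s+\cdot)$. We get an integer $\beta_p$ with $|\beta_p|\le\Delta$ such that, for $t\ge T$, every $\sigma\in Z[t](p,\xi)$ is within $2\kappa$ of $\gamma[s+t+\beta_p]$. Hence
\begin{equation}\label{eq:sandwich}
\U_{6\kappa}(\gamma[s+t+\beta_p])\subset\U_{8\kappa}(\sigma)\subset\U_{10\kappa}(\gamma[s+t+\beta_p]).
\end{equation}
By the first inclusion, $\Succ_t(U,\xi)\ne\emptyset$ for $t=u-s-\beta_p\ge T$. So the first nonempty set has an index $t^*$ with $T\le t^*\le u-s+\Delta$. By the second inclusion, that set is contained in $\bigcup_{|\beta|\le\Delta}\U_{10\kappa}(\gamma[s+t^*+\beta])$. Since $T>\Delta$, the lemma follows.
\end{proof}

The lemma applies to every $U\in\U$, with $s=0$ and $\gamma$ a ray from a base point of $U$.

\begin{lem}\label{lem:merge}
Let $\xi\in A$ and $K=(2W+1)(2\Delta+1)N^2$. Among any $K+1$ $\xi$-trails there are two, $(U_k)$ and $(U'_k)$, such that $(U_k,U_{k+1})=(U'_j,U'_{j+1})$ for some $k$ and $j$.
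\end{lem}

\begin{proof}
Fix a ray $\gamma$ to $\xi$ satisfying \eqref{eq:good}, and call $u\in\NN$ \emph{good} if $\U_{5\kappa}(\gamma[u])\ne\emptyset$. Put
\[
\mathcal W_u=\bigcup_{s\in\NN,\ |s-u|\le W}\U_{11\kappa}(\gamma[s]).
\]
We claim that each $\xi$-trail $(U_k)$ has a term in $\mathcal W_u$ for every sufficiently large good $u$.

Let $\gamma_0$ be a ray from a base point of $U_0$ to $\xi$. Applying Lemma \ref{lem:step} repeatedly to $\gamma_0$, we get integers $0=s_0<s_1<\cdots$ with $U_k\in\U_{10\kappa}(\gamma_0[s_k])$ for $k\ge1$. Moreover, $s_{k+1}\le v+2\Delta$ for every integer $v\ge s_k+T+\Delta$ with $\U_{6\kappa}(\gamma_0[v])\ne\emptyset$.

Choose an integer $\beta$ such that $d(\gamma_0(t),\gamma(t+\beta))\le\kappa$ for all large $t$. If $u$ is large and good, then $v=u-\beta$ satisfies $\U_{6\kappa}(\gamma_0[v])\ne\emptyset$. Let $k$ be the largest index with $s_k+T+\Delta\le v$. Then $v-T-\Delta<s_{k+1}\le v+2\Delta$, so
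\[
U_{k+1}\in\U_{11\kappa}(\gamma[s_{k+1}+\beta])\subset\mathcal W_u.
\]
This proves the claim.

Now take a good $u$ that is large enough for all $K+1$ trails. The set $\mathcal W_u$ has at most $(2W+1)N$ members, and each has at most $(2\Delta+1)N$ successors. The pigeonhole principle completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:engine}]
Let $\Pi$ be the set of $(U,U')\in\U^2$ for which there are $(x,y)\in U$ and $(x',y')\in U'$ with $d(x,x')\ge R(b)$. An element stabilizing $U$ and $U'$ moves $x$ and $x'$ by at most $b$. Hence $G$ acts on $\Pi$ with finite stabilizers. If $U'\in\Succ(U,\xi)$, then there are such $x,x'$ with
\[
d(x,x')\ge T-2\delta-8\kappa-\delta\ge R(b).
\]
Therefore
\[
\Omega=\{(U,U',\xi)\mid \xi\in A,\ U'\in\Succ(U,\xi)\}
\]
is a subset of $\Pi\times\partial X$, and it is $G$-invariant. It is Borel because $U'\in\Succ(U,\xi)$ is a countable Boolean combination of conditions $x\in Z_t(p,\xi)$ with $p,x\in X_0$.

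Take $q$ from Lemma \ref{lem:selector} and put $Y=\{\omega\in\Omega\mid q(\omega)=\omega\}$. Let $E$ be the CBER on $Y$ that relates two triples when their last entries are in the same $G$-orbit. Enumerate $\U$, and let $\nu(U,\xi)$ be the first member of $\Succ(U,\xi)$. Define a Borel map
\[
F\colon Y\to Y,\qquad F(U,U',\xi)=q(U',\nu(U',\xi),\xi).
\]
Since $F$ preserves each $E$-class, it is countable-to-one and $E_t(F)\subset E$. By Proposition \ref{prop:dst} (d), $E_t(F)$ is hyperfinite.

Every $(U_0,U_1,\xi)\in\Omega$ extends to a $\xi$-trail $(U_k)$ such that
\begin{equation}\label{eq:lift}
q(U_k,U_{k+1},\xi)=F^k\bigl(q(U_0,U_1,\xi)\bigr)\quad\text{for all }k.
\end{equation}
Indeed, if $q(U_k,U_{k+1},\xi)=g(U_k,U_{k+1},\xi)$, put $U_{k+2}=g^{-1}\nu(gU_{k+1},g\xi)$. This belongs to $\Succ(U_{k+1},\xi)$ by equivariance of $\Succ$, and \eqref{eq:lift} holds for $k+1$.

Now take $K+1$ points in one $E$-class. They are the images under $q$ of triples with a common last entry $\xi$. By \eqref{eq:lift} and Lemma \ref{lem:merge}, two of them are $E_t(F)$-equivalent. So each $E$-class contains at most $K$ classes of $E_t(F)$, and $E$ is hyperfinite by Proposition \ref{prop:dst} (e). Finally, for any fixed $U\in\U$, the map $\xi\mapsto q(U,\nu(U,\xi),\xi)$ is a Borel reduction of $E_G|_A$ to $E$.
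\end{proof}

\begin{defn}\label{def:rec}
Put $R_0=R(22\kappa)+2\kappa$. A point $\xi\in\partial X$ is \emph{recurrent} if there are a ray $\gamma$ to $\xi$, an integer $\ell\ge1$, and $\sigma=(x,y)\in X_0^2$ with $d(x,y)\ge R_0$, such that $(\gamma(t),\gamma(t+\ell))$ is within $2\kappa$ of a translate of $\sigma$ for infinitely many $t\in\NN$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(a) Take $L$ and a cover $\U$ from Definition \ref{def:tight} with $r=11\kappa$, and put $\ell=L+\delta$. For every ray $\gamma$, the entries of $\gamma[t]$ are at distance between $L$ and $L+2\delta$. So $\gamma[t]$ is within $2\delta$ of a pair in $P_L$, and Proposition \ref{prop:engine} applies to all of $\partial X$.

(b) Fix $\ell$ and $\sigma$ as in Definition \ref{def:rec}, and let $\U$ consist of the singletons $\{g\sigma\}$ for $g\in G$. If $g\sigma$ and $g'\sigma$ are both within $11\kappa$ of one pair, then $g^{-1}g'$ moves both entries of $\sigma$ by at most $22\kappa$. Hence $\U$ has finite $11\kappa$-multiplicity and Proposition \ref{prop:engine} applies. There are countably many choices of $(\ell,\sigma)$, so we conclude by Proposition \ref{prop:dst} (c).
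\end{proof}

\section{Proof of main theorem}\label{sec:main}

\subsection{Quasi-trees}

On a quasi-tree, the balls that separate a point $p$ from a boundary point do not depend on $p$, apart from those in a bounded region. This takes care of the points not covered by Theorem \ref{thm:criterion} (b). Splitting into cases according to whether some type of segment recurs is an idea from \cite{MS,PS}.

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
Quasi-trees have the bottleneck property \cite{Man}. So, after enlarging $\delta$, we may assume that every path from $p$ to $z$ passes within $\delta$ of every point of a geodesic $[p,z]$.

For $p\in X_0$ and $\xi\in\partial X$, let $\Sep(p,\xi)$ be the set of $x\in X_0$ such that, for all $z\in X$ close enough to $\xi$, every path from $p$ to $z$ meets $B(x,14\delta)$. These sets are equivariant, and $x\in\Sep(p,\xi)$ is an open condition on $\xi$. They have the following properties.
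\begin{itemize}
\item[(i)] $Z_t(p,\xi)\subset\Sep(p,\xi)$ for all $t$.
\item[(ii)] If $\gamma$ is a ray from $p$ to $\xi$, each point of $\Sep(p,\xi)$ is within $\kappa$ of $\gamma(t)$ for some integer $t\ge0$.
\item[(iii)] $\Sep(p,\xi)$ and $\Sep(p',\xi)$ agree outside $B(p,d(p,p')+14\delta)$.
\end{itemize}
Property (i) follows from Lemma \ref{lem:rays} (a) and the bottleneck property. For (ii), apply the definition to the path $[p,z]$ and use Lemma \ref{lem:rays} (a). For (iii), note that $[p,p']$ misses $B(x,14\delta)$ when $x$ is outside the stated ball.

Let $\Theta$ be the set of $(x,y)\in X_0^2$ with $R_0\le d(x,y)\le R_0+2\kappa$. Write it as an increasing union of sets $\Theta_i$, each consisting of finitely many $G$-orbits. Put
\[
\Lambda_i(p,\xi)=\Theta_i\cap\Sep(p,\xi)^2.
\]
Suppose that $\Lambda_i(p,\xi)$ is infinite. By acylindricity, only finitely many elements of $\Theta_i$ are within $\kappa$ of any given pair. By (ii), there are therefore infinitely many pairs of integers $(t,t')$ for which $(\gamma(t),\gamma(t'))$ is within $\kappa$ of an element of $\Theta_i$. The differences $t'-t$ are bounded and nonzero. We may pass to a single difference and a single orbit, exchanging the two entries if necessary. This shows that $\xi$ is recurrent.

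By Theorem \ref{thm:criterion} (b), it thus suffices to prove hyperfiniteness on an invariant Borel set $Y\subset\partial X$ on which all the sets $\Lambda_i(p,\xi)$ are finite. For $\xi\in Y$, define
\[
(x,y)\prec_\xi(x',y')\iff\limsup_{z\to\xi}\,\bigl(d(x',z)-d(x,z)\bigr)<0.
\]
This is a strict partial order, which is equivariant and Borel in $\xi$. Let $\Phi_i(p,\xi)$ be the set of maximal elements of $\Lambda_i(p,\xi)$. We claim that for all $p,p'\in X_0$,
\begin{equation}\label{eq:Phi}
\Phi_i(p,\xi)=\Phi_i(p',\xi)\ne\emptyset\quad\text{for all sufficiently large }i.
\end{equation}

By (iii), there is a bounded set $Q\subset X^2$ outside which $\Lambda_i(p,\xi)$ and $\Lambda_i(p',\xi)$ agree for every $i$. Take $\sigma_*\in Z_t(p,\xi)\times Z_{t+R_0+\kappa}(p,\xi)$ with $t$ large. By Lemma \ref{lem:rays} (a), we have $\sigma_*\in\Theta\setminus Q$ and $\sigma\prec_\xi\sigma_*$ for every $\sigma\in Q$. By (i), $\sigma_*$ lies in both $\Lambda_i(p,\xi)$ and $\Lambda_i(p',\xi)$ for large $i$. For such $i$, no element of $Q$ is maximal in either set, and anything below an element of $Q$ is also below $\sigma_*$. So the two sets have the same maximal elements, which proves \eqref{eq:Phi}.

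The group $G$ acts with finite stabilizers on the countable set $\Pi$ of nonempty finite subsets of $\Theta$. Take $q$ from Lemma \ref{lem:selector}, fix $o\in X_0$, and define Borel maps on $Y$ by
\[
f_i(\xi)=\begin{cases}q(\Phi_i(o,\xi),\xi)&\text{if }\Phi_i(o,\xi)\ne\emptyset,\\(\emptyset,\xi)&\text{otherwise.}\end{cases}
\]
If $f_i(\xi)=f_i(\xi')$ for some $i$, then $\xi'\in G\xi$. Conversely, \eqref{eq:Phi} gives $\Phi_i(o,g\xi)=g\Phi_i(g^{-1}o,\xi)=g\Phi_i(o,\xi)\neq\emptyset$ for large $i$, and then $f_i(g\xi)=f_i(\xi)$. Hence $E_G|_Y$ is the increasing union over $n$ of the smooth relations ``$f_i(\xi)=f_i(\xi')$ for all $i\ge n$''. It is hyperfinite by Proposition \ref{prop:dst} (a).
\end{proof}

\subsection{CAT(0) complexes}

A hyperbolic CAT(0) space may contain flat strips, so the midpoint of a long segment need not be stable when the endpoints move. We replace it by the circumcenter of a cross-section of the nearby geodesics. This is a finite version of the familiar construction of a center for a bounded family of parallel lines.

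We use two facts about a complete CAT(0) space $X$. First,
\begin{equation}\label{eq:resh}
z\mapsto d(z,x)^2-d(z,x')^2\quad\text{is }2d(x,x')\text{-Lipschitz}.
\end{equation}
In the plane this is the Cauchy--Schwarz inequality, and the general case follows from the four point condition \cite[Proposition II.1.11]{BH}. Second, a nonempty bounded set $C$ has a circumcenter $w$ and a circumradius $\varrho$ \cite[Proposition II.2.7]{BH}, and
\begin{equation}\label{eq:circ}
C\subset B(w',\varrho+t)\quad\Longrightarrow\quad d(w,w')^2\le2\bigl((\varrho+t)^2-\varrho^2\bigr).
\end{equation}
To see this, let $\mu$ be the midpoint of $[w,w']$. The CAT(0) inequality gives
\[
\varrho^2\le\sup_{z\in C}d(\mu,z)^2\le\tfrac12\varrho^2+\tfrac12(\varrho+t)^2-\tfrac14d(w,w')^2.
\]

\begin{lem}\label{lem:center}
Let $X$ be a complete hyperbolic CAT(0) space and let $r,\varepsilon>0$. There are $L>0$, $J\in\NN$, and a map $\cen\colon P_L\to X$ commuting with all isometries, with the following properties.
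\begin{itemize}
\item[(a)] $\cen(x,y)$ is within $4\delta$ of the midpoint of $[x,y]$.
\item[(b)] If $\Sigma\subset P_L$ has diameter at most $r$, then $\cen(\Sigma)$ is a union of at most $J$ sets of diameter at most $\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\eta>0$ with $2\sqrt{160\delta\eta+200\eta^2}\le\varepsilon$, then an integer $k>4\delta/\eta$, and then $L$ with
\[
L>8kr+4\delta,\qquad \frac{2r}{L}(4\delta+r)\le\eta.
\]
For $a,b\in X$, put $h_{a,b}(z)=(d(z,a)^2-d(z,b)^2)/2L$. Along $[a,b]$ this function is affine with slope $d(a,b)/L$. By \eqref{eq:resh}, $h_{a,b}$ is $d(a,b)/L$-Lipschitz, and $h_{a,b}-h_{a',b'}$ is $(d(a,a')+d(b,b'))/L$-Lipschitz.

Let $(x,y)\in P_L$ have midpoint $m$, and let $a\in B(x,kr)$ and $b\in B(y,kr)$. Then $h_{x,y}$ is negative at $a$ and positive at $b$. It increases along $[a,b]$ at rate at least $(L-4kr)/L\ge\frac12$. Consequently,
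\begin{equation}\label{eq:zero}
\text{every }z\in[a,b]\text{ is within }2|h_{x,y}(z)|\text{ of a zero of }h_{x,y}\text{ on }[a,b].
\end{equation}

For $0\le j\le k$, let $C_j(x,y)$ be the set of zeros of $h_{x,y}$ on all geodesics $[a,b]$ with $a\in B(x,jr)$ and $b\in B(y,jr)$. These sets increase with $j$, and $C_0(x,y)=\{m\}$. A point $z\in C_k(x,y)$ is at distance at least $L/2$ from $x$ and $y$, hence more than $2\delta$ from $[a,x]$ and $[b,y]$. So it is within $2\delta$ of a point $z'\in[x,y]$, and $d(z',m)=|h_{x,y}(z')|\le2\delta$. Thus $C_k(x,y)\subset B(m,4\delta)$.

Let $\varrho_j(x,y)\le4\delta$ be the circumradius of $C_j(x,y)$. Since $k\eta>4\delta$, there is a least $j=j(x,y)<k$ with $\varrho_{j+1}(x,y)\le\varrho_j(x,y)+\eta$. Define $\cen(x,y)$ to be the circumcenter of this $C_j(x,y)$. The map commutes with isometries, and (a) holds because $m\in C_j(x,y)$.

For (b), let $m_0$ be the midpoint of one pair in $\Sigma$. By convexity of the metric, the midpoints of all pairs in $\Sigma$ are within $r$ of $m_0$. So $|h_{x,y}(m_0)|\le r$ for $(x,y)\in\Sigma$. Divide $\Sigma$ into at most $J=k\lceil2r/\eta\rceil$ parts, on each of which $j(x,y)$ is constant and $h_{x,y}(m_0)$ varies by at most $\eta$.

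Take $(x,y)$ and $(x',y')$ in one part, with common index $j$. Write $C_i,\varrho_i$ for the data of the first pair and $C_i',\varrho_i'$ for those of the second. If $z\in C_j$, then $d(z,m_0)\le4\delta+r$, so
\[
|h_{x',y'}(z)|=|h_{x',y'}(z)-h_{x,y}(z)|\le\eta+\frac{2r}{L}(4\delta+r)\le2\eta.
\]
The geodesic witnessing $z\in C_j$ has its endpoints within $(j+1)r$ of $x'$ and $y'$. By \eqref{eq:zero}, $z$ is within $4\eta$ of a point of $C'_{j+1}$.

Let $w$ be the circumcenter of $C'_{j+1}$. We obtain $C_j\subset B(w,\varrho'_j+5\eta)$, and hence $\varrho_j\le\varrho_j'+5\eta$. By symmetry, $\varrho'_j\le\varrho_j+5\eta$. Therefore
\[
C_j\subset B(w,\varrho_j+10\eta),\qquad C'_j\subset B(w,\varrho'_j+\eta).
\]
By \eqref{eq:circ}, both $\cen(x,y)$ and $\cen(x',y')$ are within $\sqrt{160\delta\eta+200\eta^2}\le\varepsilon/2$ of $w$.
\end{proof}

\begin{prop}\label{prop:cat0}
Let $G$ act isometrically on a complete hyperbolic CAT(0) space $X$. Suppose that $X$ has a $G$-invariant cover $\V$ by sets of uniformly bounded diameter, and that there are $n\in\NN$ and $\lambda>0$ such that each point lies in at most $n$ members of $\V$ and each ball of radius $\lambda$ lies in some member. Then the action is tight.
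\end{prop}

\begin{proof}
Given $r$, apply Lemma \ref{lem:center} with $2r$ and $\varepsilon=\lambda$. For $O\in\V$, put
\[
U_O=\{\sigma\in P_L\mid B(\cen(\sigma),\lambda)\subset O\}.
\]
These sets form a $G$-invariant cover of $P_L$, and they are uniformly bounded by Lemma \ref{lem:center} (a). Let $\Sigma$ be the set of pairs in $P_L$ within $r$ of a given pair. By Lemma \ref{lem:center} (b), there are at most $J$ points such that each point of $\cen(\Sigma)$ is within $\lambda$ of one of them. If $U_O$ meets $\Sigma$, then $O$ contains one of these points. So the $r$-multiplicity is at most $nJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
The complex $X$ is complete, and its barycentric subdivision is $G$-invariant and again has finitely many shapes \cite[Chapter I.7]{BH}. Let $\V$ consist of the open stars of the vertices of this subdivision. They are uniformly bounded, and each point lies in at most $n=\dim X+1$ of them.

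The barycentric coordinates are Lipschitz on each simplex. Since there are finitely many shapes and $X$ has the induced length metric, they are $\Lambda$-Lipschitz on $X$ for some $\Lambda>0$. At each point, one coordinate is at least $1/n$. It stays positive on the ball of radius $1/(2n\Lambda)$, so this ball lies in an open star. By Proposition \ref{prop:cat0} the action is tight, and Theorem \ref{thm:criterion} (a) applies.
\end{proof}

\subsection{Hierarchically hyperbolic groups}

We use the notation of Section \ref{subsec:hhg}, with $X=\cC S$. We label a long segment by a maximal domain with large projection near its middle, or, failing that, by a group element near its middle.

\begin{prop}\label{prop:hhg}
The action of a hierarchically hyperbolic group $G$ on $\cC S$ is tight.
\end{prop}

\begin{proof}
Fix $r>0$. By hyperbolicity, there is $r_1$ such that two geodesics whose corresponding endpoints are within $2r+2c$ have midpoints within $r_1$. Put
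\[
r_2=r_1+7c,\qquad L=2r_2+4r+20c.
\]
A \emph{lift} of $(p,p')\in P_L$ is a triple $(x,y,m)$ such that $x,y\in G$, $d(xo,p)\le c$, $d(yo,p')\le c$, and $m$ is the midpoint of a geodesic $[xo,yo]$. Every pair has a lift. A lift has two kinds of \emph{labels}.
\begin{itemize}
\item A \emph{domain label} is a $\sqsubseteq$-maximal element $V$ of $\{V\ne S\mid d_V(x,y)\ge3c\}$ such that $d(m,\rho^V_S)\le r_2+2c$.
\item A \emph{group label} is an element $z\in G$ such that $d(zo,m)\le2c$, and $d_V(x,z)\le4c$ for all $V\ne S$ with $d(m,\rho^V_S)\le r_2$.
\end{itemize}
If some $V\ne S$ with $d(m,\rho^V_S)\le r_2$ has $d_V(x,y)\ge3c$, then (H1) and (H2) give a domain label above $V$. Otherwise (H6) gives a group label. So every lift has a label.

For each label, take the set of pairs in $P_L$ that have a lift with this label. These sets form a $G$-invariant cover of $P_L$. They are uniformly bounded, because the entries of such a pair are at uniformly bounded distance from $\rho^V_S$ or from $zo$.

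Fix $\sigma\in X^2$, and consider from now on only lifts of pairs within $r$ of $\sigma$. We must bound the number of their labels independently of $\sigma$. Let $(x,y,m)$ and $(x',y',m')$ be two such lifts. Then $d(m,m')\le r_1$. Every point of $[xo,x'o]$ or $[yo,y'o]$ is at distance at least $L/2-3c-2r=r_2+7c$ from $m$. By (H3),
\begin{equation}\label{eq:bgi}
d_V(x,x')\le c\ \text{ and }\ d_V(y,y')\le c\quad\text{whenever }V\ne S\text{ and }d(m,\rho^V_S)\le r_2+4c.
\end{equation}

\emph{Domain labels.} Fix one lift $(x_0,y_0,m_0)$. By \eqref{eq:bgi}, each domain label $V$ satisfies $d_V(x_0,y_0)\ge c$. Suppose that there are $n(L+5c)$ distinct domain labels. By (H5), there are a domain label $V$ of some lift $(x,y,m)$ and a domain $V'\sqsupsetneq V$ with $d_{V'}(x_0,y_0)\ge L+5c$. Since $d_S(x_0,y_0)\le L+4c$, we have $V'\ne S$. By (H2), $d(m,\rho^{V'}_S)\le r_2+4c$. Now \eqref{eq:bgi} gives $d_{V'}(x,y)\ge3c$, contradicting the maximality of $V$. So there are fewer than $n(L+5c)$ domain labels.

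\emph{Group labels.} Let $z$ and $z'$ be group labels of $(x,y,m)$ and $(x',y',m')$. Then $d(zo,z'o)\le r_1+4c$, so $d_S(z,z')\le r_1+6c$. Suppose that $V\ne S$ and $d_V(z,z')>c$. By (H3), $\rho^V_S$ is within $r_1+7c=r_2$ of both $m$ and $m'$. By the definition of a group label and \eqref{eq:bgi},
\[
d_V(z,z')\le d_V(z,x)+d_V(x,x')+d_V(x',z')\le9c.
\]
By (H4), all group labels lie in one ball of radius $\theta(r_1+9c)$ in $G$. The size of this ball is finite and does not depend on its center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Combine Proposition \ref{prop:hhg} with Theorem \ref{thm:criterion} (a).
\end{proof}

\section{Application to topologically amenable actions}\label{sec:amenable}

A continuous action of a countable group $G$ on a Polish space $Z$ is \emph{topologically amenable} if, for all finite $F\subset G$, compact $K\subset Z$ and $\varepsilon>0$, there is a continuous map $\mu\colon Z\to\mathrm{Prob}(G)$ with $\|\mu(gz)-g\mu(z)\|_1<\varepsilon$ for all $g\in F$ and $z\in K$.

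\begin{proof}[Proof of Corollary \ref{cor:main}]
We argue as in \cite[Section 5]{Oya}. A continuous action of a countable group on a Polish space is topologically amenable if its orbit relation is hyperfinite and its stabilizers are amenable; this is \cite[Theorem 5.2]{Oya}, deduced there from \cite{FKSV}. For an acylindrical action, stabilizers of boundary points are virtually cyclic \cite[Lemma 5.4]{Oya}. Hyperfiniteness is given by Theorem \ref{thm:main} or Theorem \ref{thm:criterion} (a).
\end{proof}

\end{document}
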